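\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\dgex}{\mathsf{dgcat}_{ex,\alpha}}
\newcommand{\Talg}{\mathsf{T}_{\alpha}\text{-}\mathsf{alg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bPr}{\mathbf{Pr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

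\begin{document}

\title[Strict models for well-generated categories]{Strict models for the homotopy theory of well-generated triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{DG category, well-generated triangulated category, Quillen model structure, weighted colimit, rectification, presentable $\infty$-category}

\begin{abstract}
We determine the homotopy theory presented by Tabuada's model category of DG categories with chosen shifts, cones and $\alpha$-small sums. For every uncountable regular cardinal $\alpha$, it is the $\infty$-category of $\alpha$-compactly generated $k$-linear stable $\infty$-categories.

We extend both the model structure and the comparison to sets of cofibrant weights, over a class of bases which contains symmetric spectra and a model of every presentably symmetric monoidal $\infty$-category. A finite example shows that the comparison fails over an arbitrary base.
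\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Neeman's well-generated triangulated categories \cite{Neeman} include most of the large triangulated categories met in algebra, geometry and topology. To form limits of such categories, or spaces of functors between them, one has to enhance them.

In \cite{Tabuada}, Tabuada constructs for each regular cardinal $\alpha$ a Quillen model category $\dgex$. Its objects are dg categories over a commutative ring $k$ with chosen shifts, cones and $\alpha$-small sums, and its morphisms preserve these choices strictly. Using Porta's work \cite{Porta}, he relates it to $\alpha$-compactly generated algebraic triangulated categories by a functor $\mathcal{D}_\alpha$ which, for $\alpha$ uncountable, is essentially surjective and detects weak equivalences. These two properties leave open what the morphisms of the homotopy category are, and even whether two objects with quasi-equivalent underlying dg categories are weakly equivalent.

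The homotopy coherent side of the picture has been developed since. Haugseng \cite{Haugseng} compares strict and coherent enriched categories, with no colimits prescribed. Cohn \cite{Cohn} identifies the Morita theory of dg categories, which is the compactly generated case; there the relevant colimits are preserved by every dg functor. Lowen and Ramos Gonz\'alez \cite{LRG} study well-generated dg categories through homotopy sums and quasi-functors, and Heine \cite{Heine} identifies presentable enriched $\infty$-categories with presentable modules. Without enrichment, colimits are rectified by cofibration categories \cite{Szumilo} and by combinatorial model categories \cite{Pavlov}. To our knowledge, none of this work compares strict enriched colimits and strict functors with their coherent counterparts.

Here we make this comparison. We prove that:
\begin{itemize}
\item[-] for every regular $\alpha$, the model category $\dgex$ presents the $\infty$-category of pretriangulated dg categories with $\alpha$-small sums in $\mathsf{H}^0$ and sum-preserving quasi-functors (theorem~\ref{dg}). For $\alpha$ uncountable, $\mathcal{D}_\alpha$ therefore lifts to an \emph{equivalence of $\infty$-categories}
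$$\dgex[\text{quasi-equivalences}^{-1}]\ \simeq\ \bPr_\alpha(\bD(k)).$$
The target consists of the $\alpha$-compactly generated $k$-linear stable $\infty$-categories and the $k$-linear functors preserving colimits and $\alpha$-compact objects (theorem~\ref{main});
\item[-] for every \emph{admissible} base $\V$ (definition~\ref{adm}) and every set $\Phi$ of cofibrant weights which includes mapping cylinders, the $\V$-categories with chosen $\Phi$-colimits form a combinatorial model category. It presents the $\infty$-category of $\V$-categories with homotopy $\Phi$-colimits (theorem~\ref{general}). If $\V$ has non-fibrant objects, one also chooses fillers which make the objects of morphisms fibrant;
\item[-] symmetric spectra are admissible, which removes the restriction to algebraic categories, and every presentably symmetric monoidal $\infty$-category has an admissible model (proposition~\ref{allbases});
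\item[-] without admissibility the comparison is false, even for binary coproducts over a proper base whose cofibrant objects are flat (proposition~\ref{counter}).
\end{itemize}

The proof has two parts. We first replace a homotopy continuous functor with strictly complete target by a strictly continuous one, \emph{without changing the target} (proposition~\ref{key}). We then apply this to iterated homotopy equalizers, which determines all the mapping spaces (theorem~\ref{recognition}).

\section{Acknowledgments}

Several ideas below are borrowed. Injectively fibrant presheaves are used to rectify finite limits by Kapulkin and Szumi{\l}o \cite{KS}. Section~\ref{secrec} adapts Cisinski's approximation theorem \cite[\S7.6]{Cisinski} to a non-full subcategory. Chosen colimits are studied by Kelly and Lack \cite{KL}, chosen fillers by Nikolaus \cite{Nikolaus} and Bourke \cite{Bourke}, and the $2$-categorical analogue of our comparison by Lack \cite{Lack}. The transfer along path objects is Quillen's, as in \cite{Tabuada}. The strictification of sums in section~\ref{secdg} is an instance of Power's coherence argument \cite{Power}.

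\section{Preliminaries}

Throughout, $\alpha$ is an infinite regular cardinal and $k$ is a commutative ring. For a model category $\N$, we write $L\N$ for the $\infty$-category obtained by inverting the weak equivalences. It has finite limits, its pullbacks are computed by pulling back fibrations between fibrant objects, and right Quillen functors induce functors which preserve finite limits, see \cite[\S7.5]{Cisinski}.

\begin{definition}\label{adm}
A \emph{base} is a combinatorial closed symmetric monoidal model category $\V$ whose unit $\one$ is cofibrant. It is \emph{admissible} if its underlying category has a second combinatorial model structure $\V_{inj}$, with the same weak equivalences, such that every object of $\V_{inj}$ is cofibrant and
$$\otimes:\V\times\V_{inj}\longrightarrow\V_{inj}$$
is a left Quillen bifunctor.
\end{definition}

\begin{remark}
The following bases are admissible.
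\begin{itemize}
\item[-] Any base whose objects are all cofibrant, with $\V_{inj}=\V$.
\item[-] The projective model structure on $\Ch(k)$, with $\V_{inj}$ the injective one. Indeed, a projective cofibration is degreewise split and its cokernel is K-flat, and contractible if the cofibration is trivial. Its pushout-product with a monomorphism is a monomorphism whose cokernel is the tensor product of the two cokernels.
\item[-] The stable model structure on symmetric spectra, with $\V_{inj}$ the injective stable one, see \cite[\S5.3, theorem 5.3.7]{HSS}.
\end{itemize}
\end{remark}

Up to the end of section~\ref{secmodel}, $\V$ is an admissible base. It satisfies the monoid axiom, since a trivial cofibration tensored with any object is a trivial cofibration of $\V_{inj}$. We fix a cylinder $\one\amalg\one\rightarrowtail K\xrightarrow{\sim}\one$ in $\V$. For every $X$, the object $K\otimes X$ is then a cylinder for $X$ in $\V_{inj}$.

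Let $A$ be a $\V$-category. A \emph{morphism} $x\to y$ is a map $\one\to A(x,y)$. The category $\pi_0A$ has the same objects as $A$, and $\mathsf{Ho}(\V)(\one,A(x,y))$ as sets of morphisms. A morphism $u$ is an \emph{equivalence} if it is invertible in $\pi_0A$. By the Yoneda lemma, this holds if and only if all the maps $A(z,u)$ are weak equivalences, and if and only if all the maps $A(u,z)$ are.

The words `local' and `locally' refer to the objects $A(x,y)$. A $\V$-functor is a \emph{DK-equivalence} if it is locally a weak equivalence and is essentially surjective on $\pi_0$. It is \emph{conservative} if it is so on $\pi_0$. It is an \emph{isofibration} if it is so on the underlying ordinary categories.

By \cite[theorem 1.1]{Muro}, the category $\Cat(\V)$ of small $\V$-categories has a combinatorial model structure whose weak equivalences are the DK-equivalences, and whose trivial fibrations are the local trivial fibrations which are surjective on objects. For $\V=\Ch(k)$ this is the usual model structure on dg categories. We put $\bC=L\Cat(\V)$. For $Z\in\V$, we denote by $\mathbf{2}[Z]$ the $\V$-category freely generated by two objects $0,1$ and an object $Z$ of morphisms from $0$ to $1$.

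\begin{lemma}\label{inj}
Let $A$ be a small $\V$-category. The category $\M=[A^{\op},\V]$ is a $\V$-model category whose cofibrations and weak equivalences are defined objectwise in $\V_{inj}$. All its objects are cofibrant.
\end{lemma}

\begin{proof}
The evaluation functor $\M\to\prod_{a\in A}\V_{inj}$ is a left adjoint from a locally presentable category to a combinatorial model category. By \cite[theorem 2.23]{BHKKRS}, the model structure exists provided every map $q:X\to Y$ with the right lifting property for the cofibrations is a weak equivalence. Such a map has a section $s$, because $Y$ is cofibrant. Lifting against $X\amalg X\to K\otimes X$ gives a homotopy from $sq$ to the identity. So $q$ is objectwise invertible in $\mathsf{Ho}(\V)$. The pushout-product axiom holds objectwise by definition~\ref{adm}.
\end{proof}

The functor $A\mapsto A^{\op}$ is an automorphism of the model category $\Cat(\V)$. We work with limits in sections~\ref{seclim}--\ref{secbases}, and apply the dual statements afterwards.

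\section{Gluing along a $\V$-functor}

In this section we build an explicit factorization of a $\V$-functor. Let $F:A\to B$ be a morphism of $\Cat(\V)$ with $B$ locally fibrant, and let $\M$ be as in lemma~\ref{inj}. The $\V$-functor
$$\nu:B\longrightarrow\M,\qquad \nu b=B(F-,b),$$
preserves all the weighted limits which exist in $B$.

\begin{definition}
Let $\cG$ be the comma $\V$-category $\M\downarrow\nu$. Its objects are the triples $c=(X,b,\xi)$ with $\xi:X\to\nu b$, and for $d=(Y,e,\eta)$ we have
$$\cG(c,d)=\M(X,Y)\times_{\M(X,\nu e)}B(b,e).$$
Call $c$ \emph{fibrant} if $\xi$ is a fibration of $\M$. Call a morphism $(\varphi,u)$ a \emph{weak equivalence} if $\varphi$ is a weak equivalence of $\M$ and $u$ is an equivalence of $B$.
\end{definition}

Let $p:\cG\to B$ be the projection. Let $h:A\to\cG$ be the $\V$-functor which sends $a$ to $(A(-,a),Fa,F)$. Then $ph=F$, and the Yoneda lemma gives
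\begin{equation}\label{yoneda}
\cG(ha,(Y,e,\eta))\cong Y(a).
\end{equation}

\begin{lemma}\label{homs}
Let $d=(Y,e,\eta)$ be a fibrant object of $\cG$.
\begin{enumerate}
\item For every $c$, the map $\cG(c,d)\to B(pc,e)$ is a fibration.
\item The functor $\cG(-,d)$ sends $(\varphi,\id)$ to a trivial fibration whenever $\varphi$ is a trivial cofibration.
\item The functor $\cG(-,d)$ preserves weak equivalences.
\end{enumerate}
In particular, a weak equivalence between fibrant objects is an equivalence.
\end{lemma}

\begin{proof}
The map in (1) is a base change of $\M(X,\eta)$, and $X$ is cofibrant. For $\varphi:X\to X'$, the map in (2) is a base change of the trivial fibration
$$\M(X',Y)\longrightarrow\M(X,Y)\times_{\M(X,\nu e)}\M(X',\nu e).$$
For (3), write a weak equivalence as a composite
$$(X,b,\xi)\xrightarrow{(\id,u)}(X,b',\nu(u)\xi)\xrightarrow{(\varphi,\id)}(X',b',\xi').$$
The first morphism is sent to the base change of $B(u,e)$ along the fibration in (1). This is a weak equivalence, because $B(u,e)$ is a weak equivalence between fibrant objects. For the second morphism, use (2) and Ken Brown's lemma in $\M/\nu b'$, all of whose objects are cofibrant.
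\end{proof}

Let $\cR\subset\cG$ be the full subcategory of those fibrant objects which receive a weak equivalence from some $ha$. It is locally fibrant by lemma~\ref{homs}.

Call a $\V$-functor $q$ between locally fibrant $\V$-categories a \emph{naive fibration} if it is a local fibration and $\pi_0q$ is an isofibration. Since $\one$ is cofibrant, homotopies lift along local fibrations. So, for a naive fibration, every equivalence $qx\to y$ is the image of an equivalence with source $x$.

\begin{proposition}\label{glue}
Suppose that $A$ is cofibrant.
\begin{enumerate}
\item There are a DK-equivalence $j:A\to\cR$ with $pj=F$ and a $\V$-natural weak equivalence $\theta:h\to j$.
\item The $\V$-functor $p:\cR\to B$ is a naive fibration and an isofibration.
\end{enumerate}
Both statements remain true for a suitable small full subcategory of $\cR$.
\end{proposition}

\begin{proof}
For each $a$, factor $A(-,a)\to\nu Fa$ as a trivial cofibration $A(-,a)\to X_a$ followed by a fibration $\xi_a$. Put $ja=(X_a,Fa,\xi_a)$, and let $\theta_a:ha\to ja$ be the resulting morphism. The triples $(a,ja,\theta_a)$ span a full subcategory $E$ of the comma $\V$-category $h\downarrow\cG$, with
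$$E(a,a')=A(a,a')\times_{\cG(ha,ja')}\cG(ja,ja').$$
By lemma~\ref{homs}(2), the projection $E\to A$ is a trivial fibration, so it has a section. The section makes $j$ a $\V$-functor and $\theta$ a $\V$-natural transformation. As $p\theta_a=\id$, naturality gives $pj=ph=F$.

The composite
$$A(a,a')\longrightarrow\cG(ja,ja')\xrightarrow{\ \sim\ }\cG(ha,ja')\cong X_{a'}(a)$$
is a weak equivalence, so $j$ is locally a weak equivalence. Let $w:ha\to c$ be a weak equivalence with $c$ fibrant. By lemma~\ref{homs}(2), $w=w'\theta_a$ for some $w':ja\to c$. This is a weak equivalence between fibrant objects, hence an equivalence, and (1) follows.

The $\V$-functor $p:\cR\to B$ is a local fibration by lemma~\ref{homs}(1). Let $c=(X,b,\xi)\in\cR$ and let $u:b\to b'$ be an equivalence. Factor $\nu(u)\xi$ as a weak equivalence $\varphi:X\to X'$ followed by a fibration $\xi'$, taking $\varphi=\id$ if $u$ is an isomorphism. Then $(X',b',\xi')$ lies in $\cR$, and $(\varphi,u)$ is an equivalence, respectively an isomorphism, over $u$. This gives (2).

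To obtain a small subcategory, start from the objects $ja$, adjoin one such lift for each pair $(c,u)$, and repeat countably many times.
\end{proof}

The next lemma is known under other hypotheses on $\V$, see \cite{BM} and \cite[\S A.3.2]{HTT}.

\begin{lemma}\label{fib}
A morphism $q:X\to Y$ of $\Cat(\V)$ with locally fibrant target is a fibration if and only if it is a naive fibration. In particular, the fibrant $\V$-categories are the locally fibrant ones.
\end{lemma}

\begin{proof}
Let $q$ be a fibration. For a trivial cofibration $i$ of $\V$, the $\V$-functor $\mathbf{2}[i]$ is a trivial cofibration. So $q$ is a local fibration. View an object $x\in X$ as a $\V$-functor on the unit $\V$-category $I$, which is cofibrant. By proposition~\ref{glue}, $qx$ factors as a DK-equivalence $I\to C$ followed by a naive fibration. Factor $I\to C$ as a trivial cofibration $I\to C'$ followed by a trivial fibration. The naive fibration $C'\to Y$ then lifts to a $\V$-functor $C'\to X$ extending $x$. Hence every isomorphism of $\pi_0Y$ with source $qx$ lifts to one with source $x$.

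For the converse, note that naive fibrations are stable under composition, and that a naive fibration which is a DK-equivalence is a trivial fibration. They are also stable under base change along $\V$-functors with locally fibrant source. Indeed, the objects of morphisms of the pullback are homotopy pullbacks, so a morphism of the pullback is an equivalence as soon as its two components are.

Now let $q$ be a naive fibration, and consider a commutative square from a trivial cofibration $S\to T$ to $q$. Choose factorizations
$$T\longrightarrow T'\longrightarrow Y,\qquad S\longrightarrow S'\longrightarrow T'\times_YX$$
into a trivial cofibration followed by a fibration. By the above, $S'\to T'$ is a naive fibration. It is a DK-equivalence, hence a trivial fibration. So $T\to T'$ lifts under $S$ to $S'$, and the composite $T\to S'\to X$ solves the lifting problem.
\end{proof}

\section{Homotopy limits and strict limits}\label{seclim}

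In this section we show that the factorization of proposition~\ref{glue} turns homotopy limits into strict ones.

\begin{definition}
A \emph{cofibrant weight} is a $\V$-functor $W:J\to\V$ such that $J$ is cofibrant in $\Cat(\V)$ and $W$ is cofibrant in the projective model structure on $[J,\V]$.
\end{definition}

For such a weight, the weighted limit $\{W,-\}:[J,\V]\to\V$ is a right Quillen functor. It follows that $\{W,-\}:[J,\M]\to\M$ sends objectwise fibrations to fibrations: one tests against trivial cofibrations, using $\M(X,\{W,D\})=\{W,\M(X,D)\}$.

Let $D:J\to A$ be a $\V$-functor. A \emph{cone} over $D$ with vertex $l$ is a map $\lambda:\one\to\{W,A(l,D)\}$. It induces comparison maps
$$A(z,l)\longrightarrow\{W,A(z,D)\},\qquad z\in A.$$
It is a \emph{limit cone} if these are isomorphisms. When $A$ is locally fibrant, it is a \emph{homotopy limit cone} if they are weak equivalences.

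Fix a set $\Phi$ of cofibrant weights. We say that $A$ is \emph{$\Phi$-complete} if it has a limit cone for every $(W:J\to\V)\in\Phi$ and every $D:J\to A$. A $\V$-functor is \emph{$\Phi$-continuous} if it preserves limit cones with weights in $\Phi$. For locally fibrant $\V$-categories, \emph{homotopy $\Phi$-complete} and \emph{homotopy $\Phi$-continuous} are defined in the same way with homotopy limit cones.

\begin{lemma}\label{inv}
Consider small locally fibrant $\V$-categories.
\begin{enumerate}
\item Let $\lambda,\lambda'$ be cones over $D$ with vertices $l,l'$, where $\lambda$ is a homotopy limit cone. There is a morphism $u:l'\to l$ with $\lambda u$ homotopic to $\lambda'$. For any such $u$, the cone $\lambda'$ is a homotopy limit cone if and only if $u$ is an equivalence.
\item A $\V$-functor which preserves one homotopy limit cone over $D$ preserves all of them. A conservative homotopy $\Phi$-continuous $\V$-functor with homotopy $\Phi$-complete source reflects homotopy limit cones with weights in $\Phi$.
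\item DK-equivalences preserve and reflect homotopy limit cones, and homotopy $\Phi$-completeness is invariant under DK-equivalence.
\item Whether a $\V$-functor is homotopy $\Phi$-continuous, or conservative, depends only on its isomorphism class as an arrow of $\mathsf{Ho}(\Cat(\V))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $u$ exists because $A(l',l)\to\{W,A(l',D)\}$ is a weak equivalence between fibrant objects. Homotopic cones have comparison maps which agree in $\mathsf{Ho}(\V)$. So $\lambda'$ is a homotopy limit cone exactly when all the maps $A(z,u)$ are weak equivalences. This gives (1), and (2) follows from (1).

For a DK-equivalence $F$, the comparison map of $\lambda$ at $z$ is weakly equivalent to that of $F\lambda$ at $Fz$, and so to that of $F\lambda$ at any object equivalent to $Fz$. This gives the first half of (3). For the second half, lemma~\ref{fib} and Brown's factorization lemma reduce us to a trivial fibration. Diagrams lift along it because $J$ is cofibrant. Cones lift because $\{W,-\}$ preserves trivial fibrations and $\one$ is cofibrant. The second half now follows from the first.

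The same liftings show that neither property in (4) is affected by precomposition with a trivial fibration. So we may assume all the $\V$-categories cofibrant. The isomorphisms of $\mathsf{Ho}(\Cat(\V))$ between them are then represented by DK-equivalences, and it remains to compare two homotopic $\V$-functors. These have the form $e_0H$ and $e_1H$, where $e_0,e_1$ are the two projections of a path object. As $e_0$ and $e_1$ are DK-equivalences, we conclude by (3).
\end{proof}

\begin{definition}
Let $\bC^\Phi\subset\bC$ be the subcategory of homotopy $\Phi$-complete $\V$-categories and homotopy $\Phi$-continuous morphisms. Its mapping spaces are thus unions of components of those of $\bC$. We write $\bC_\Phi$ for its analogue for colimits.
\end{definition}

By lemma~\ref{inv}(2), a $\Phi$-continuous $\V$-functor between locally fibrant $\Phi$-complete $\V$-categories lies in $\bC^\Phi$.

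\begin{proposition}\label{key}
Let $F:A\to B$ be a homotopy $\Phi$-continuous $\V$-functor between small locally fibrant $\V$-categories. Suppose that $A$ is cofibrant and homotopy $\Phi$-complete, and that $B$ is $\Phi$-complete. Then $F$ factors as
$$A\xrightarrow{\ j\ }C\xrightarrow{\ p\ }B,$$
where $j$ is a DK-equivalence, $C$ is small and $\Phi$-complete, and $p$ is $\Phi$-continuous, a local fibration and an isofibration.
\end{proposition}

\begin{proof}
We claim that $\cR$ is closed in $\cG$ under $\Phi$-limits. Let $W\in\Phi$ and let $D=(X_\bullet,b_\bullet,\xi_\bullet):J\to\cR$ be a diagram. Since $\nu$ preserves limits, the triple
$$\ell=\big(\{W,X_\bullet\},\{W,b_\bullet\},\{W,\xi_\bullet\}\big)$$
is a limit of $D$ in $\cG$, preserved by $p$. It is fibrant because $W$ is cofibrant.

Choose a small full subcategory $\cR'\subset\cR$ containing the images of $j$ and $D$. Then $j:A\to\cR'$ is a DK-equivalence and $pj=F$. By lemma~\ref{inv}, $\cR'$ is homotopy $\Phi$-complete and $p:\cR'\to B$ is homotopy $\Phi$-continuous. Let $\lambda$ be a homotopy limit cone over $D$ in $\cR'$, with vertex $c$, and let $(\varphi,u):c\to\ell$ be the induced morphism.

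Both $p\lambda$ and the limit cone of $b_\bullet$ are homotopy limit cones. So $u$ is an equivalence, by lemma~\ref{inv}(1). By \eqref{yoneda} and lemma~\ref{homs}(3) applied to $\theta_a$, the map $\varphi(a)$ is weakly equivalent to
$$\cG(ja,c)\longrightarrow\cG(ja,\ell)=\{W,\cG(ja,D)\}.$$
This is the comparison map of $\lambda$ at $ja$, hence a weak equivalence. So $(\varphi,u)$ is a weak equivalence and $\ell\in\cR$, as claimed.

Let $\kappa$ be an infinite regular cardinal larger than the number of objects of each $J$. Start from the objects $ja$. At each of $\kappa$ steps, adjoin a limit for every $\Phi$-weighted diagram in the full subcategory built so far, and a lift of every isomorphism $pc\to b$ with $c$ in that subcategory. The union is the required $C$.
\end{proof}

\section{A recognition argument}\label{secrec}

In this section we pass from proposition~\ref{key} to mapping spaces.

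\begin{theorem}\label{recognition}
Let $\N$ be a model category whose objects are all fibrant, and let $U:\N\to\Cat(\V)$ be a right Quillen functor which preserves and reflects weak equivalences. Suppose that:
\begin{itemize}
\item[(a)] $U$ takes values in $\Phi$-complete $\V$-categories and $\Phi$-continuous $\V$-functors;
\item[(b)] if $B\in\N$, if $C$ is small and $\Phi$-complete, and if $p:C\to UB$ is $\Phi$-continuous, a local fibration and an isofibration, then $p=U(f)\circ e$ for some morphism $f:B'\to B$ of $\N$ and some DK-equivalence $e:C\to UB'$.
\end{itemize}
Then $U$ induces an equivalence of $\infty$-categories $L\N\to\bC^\Phi$.
\end{theorem}

\begin{proof}
Put $\bN=L\N$. The functor $U:\bN\to\bC$ preserves finite limits. Up to equivalence, every morphism of $\bN$ is represented by a morphism of $\N$. So $U$ reflects equivalences and, by (a), takes values in $\bC^\Phi$.

\smallskip
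\emph{Step 1. Every morphism $A\to UB$ of $\bC^\Phi$ is equivalent in $\bC_{/UB}$ to $Uf$, for some $f:B'\to B$.}

Represent it by a $\V$-functor with fibrant and cofibrant source, then apply proposition~\ref{key} and (b). Taking $B$ terminal, we see that $\bN\to\bC^\Phi$ is essentially surjective.

\smallskip
For a morphism $q:E\to A$ of $\bN$, let $\Gamma(q)=\Map_{/A}(A,E)$ be its space of sections. Let $\gamma_q:\Gamma(q)\to\Gamma(Uq)$ be the map induced by $U$.

\smallskip
\emph{Step 2. A section $\sigma$ of $Uq$ which lies in $\bC^\Phi$ is in the image of $\pi_0\gamma_q$.}

Since the terminal objects of $\bN_{/A}$ form a contractible space, $\Gamma(q)$ is equivalent to the full subcategory of $\bN_{/E}$ spanned by the morphisms $f$ such that $qf$ is invertible. The same holds for $\Gamma(Uq)$. By step 1, $\sigma\simeq Uf$ in $\bC_{/UE}$ for some $f$. Then $U(qf)$ is invertible, hence so is $qf$, and $f$ is the required point of $\Gamma(q)$.

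\smallskip
\emph{Step 3. For $s,t\in\Gamma(q)$, the map induced by $\gamma_q$ on the space of paths from $s$ to $t$ has the form $\gamma_{q'}$, with $Uq'$ conservative.}

Let $q':E'=A\times_EA\to A$ be the pullback of $s$ and $t$ in $\bN_{/A}$. Then $\Gamma(q')$ is the space of paths from $s$ to $t$. This identification is compatible with $U$, which preserves the pullback. As in the proof of lemma~\ref{fib}, a morphism in the homotopy pullback $UE'$ is an equivalence if its two projections to $UA$ are. Both projections are homotopic to $Uq'$, so $Uq'$ is conservative.

\smallskip
\emph{Step 4. If $Uq$ is conservative, then $\gamma_q$ is an equivalence.}

By lemma~\ref{inv}(2), $Uq$ reflects homotopy limit cones with weights in $\Phi$. So every section of $Uq$ lies in $\bC^\Phi$, and by step 2 the map $\gamma_q$ is surjective on $\pi_0$, that is, $0$-connected. A map is $(n+1)$-connected if it is surjective on $\pi_0$ and $n$-connected on all path spaces. By step 3 and induction on $n$, simultaneously for all such $q$, the map $\gamma_q$ is $n$-connected for every $n$.

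\smallskip
Finally, let $q$ be the projection $A\times B\to A$. Then $\gamma_q$ is the map
$$\Map_{\bN}(A,B)\longrightarrow\Map_{\bC}(UA,UB).$$
By steps 3 and 4 it is an equivalence on all path spaces, so it is an inclusion of components. The graph of a homotopy $\Phi$-continuous morphism is homotopy $\Phi$-continuous. By step 2, the image is therefore exactly $\Map_{\bC^\Phi}(UA,UB)$.
\end{proof}

\section{Homotopy theory of $\Phi$-complete $\V$-categories}\label{secmodel}

Let $W_K$ be the weight $\one\to K$, given by the first end of the cylinder, on the free $\V$-category on an arrow. It is cofibrant. The $W_K$-limit of $f:b_0\to b_1$ is the \emph{mapping path object} $Mf$, characterized by
$$A(z,Mf)=A(z,b_0)\times_{A(z,b_1)}[K,A(z,b_1)].$$
The corresponding colimit is the mapping cylinder.

\begin{remark}\label{harmless}
In a locally fibrant $\V$-category, $b_0$ with the constant homotopy is a homotopy $W_K$-limit of $f$, and every $\V$-functor preserves this cone. So adding $W_K$ to $\Phi$ does not change $\bC^\Phi$.
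\end{remark}

In this section we assume that $W_K\in\Phi$. We fix a set $\Sigma$ of trivial cofibrations of $\V$ such that the fibrant objects are those which have the extension property for $\Sigma$. If all objects are fibrant, as in $\Ch(k)$, we take $\Sigma=\emptyset$.

\begin{definition}
An object of $\Cat^\Phi(\V)$ is a small $\V$-category $A$ together with
\begin{itemize}
\item[-] a limit cone, for every $(W:J\to\V)\in\Phi$ and every $D:J\to A$;
\item[-] an extension $T\to A(x,y)$, for every $(S\to T)\in\Sigma$, all $x,y\in A$ and every map $S\to A(x,y)$.
\end{itemize}
The morphisms are the $\V$-functors which preserve these choices strictly. We write $U$ for the forgetful functor to $\Cat(\V)$, and $\Cat_\Phi(\V)$ for the analogous category defined with colimits.
\end{definition}

\begin{lemma}\label{lp}
The category $\Cat^\Phi(\V)$ is locally presentable, and $U$ is an accessible right adjoint.
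\end{lemma}

\begin{proof}
Let $J^W$ be obtained from $J$ by freely adjoining an object $l$ with $J^W(l,-)=W$ on $J$. A cone over $D$ is an extension of $D$ to $J^W$. Let $\N'$ be the category of small $\V$-categories with chosen extensions along the $\V$-functors $J\to J^W$ and $\mathbf{2}[S]\to\mathbf{2}[T]$.

A choice of extensions along $X\to Y$ is a section of $\mathrm{Hom}(Y,A)\to\mathrm{Hom}(X,A)$. So $\N'$ is built from $\Cat(\V)$ by inserters and equifiers of accessible functors, and is accessible \cite[2.72, 2.76]{AR}. Its forgetful functor creates limits, and $\kappa$-filtered colimits for $\kappa$ large. Hence $\N'$ is locally presentable.

The category $\Cat^\Phi(\V)$ is the full subcategory of $\N'$ where the chosen cones are limit cones. Limits and filtered colimits of $\V$-categories are computed on the sets of objects and on the objects of morphisms. For $\kappa$ large, each $J$ is $\kappa$-presentable and each $\{W,-\}$ preserves limits and $\kappa$-filtered colimits. So our subcategory is closed under limits and $\kappa$-filtered colimits, and is locally presentable by \cite[2.48]{AR}. The functor $U$ has a left adjoint by \cite[1.66]{AR}.
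\end{proof}

\begin{lemma}\label{lift}
Let $B\in\Cat^\Phi(\V)$, let $C$ be small and $\Phi$-complete, and let $p:C\to UB$ be $\Phi$-continuous, a local fibration and an isofibration. Then $C$ admits choices which make $p$ a morphism of $\Cat^\Phi(\V)$.

If moreover $r:UA\to C$ is a monomorphism such that $pr$ is a morphism of $\Cat^\Phi(\V)$, the choices can be made so that $r$ is a morphism too.
\end{lemma}

\begin{proof}
Given a diagram in $C$, take any limit cone. Its image is isomorphic to the chosen cone in $B$. Transporting along a lift of this isomorphism gives a limit cone over the chosen one. The chosen extensions in $B$ lift to $C$ because $p$ is a local fibration.

In the second situation, a diagram or an extension problem which factors through $r$ does so uniquely. For these, use instead the image under $r$ of the choice made in $A$.
\end{proof}

\begin{proposition}\label{path}
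The diagonal of every $A\in\Cat^\Phi(\V)$ factors in $\Cat^\Phi(\V)$ as
$$A\xrightarrow{\ r\ }PA\xrightarrow{\ e\ }A\times A,$$
where $Ur$ is a DK-equivalence and $Ue$ is a fibration.
\end{proposition}

\begin{proof}
Consider the spans $s=(a_0\xleftarrow{s_0}m\xrightarrow{s_1}a_1)$ of equivalences in $A$ such that
$$A(z,m)\longrightarrow A(z,a_0)\times A(z,a_1)$$
is a fibration for every $z$. Let $PA$ be the full subcategory which they span in the $\V$-category of all spans. Thus
$$PA(s,s')=A(m,m')\times_{A(m,a'_0)\times A(m,a'_1)}\big(A(a_0,a'_0)\times A(a_1,a'_1)\big).$$
Put $e(s)=(e_0s,e_1s)=(a_0,a_1)$. Then $e$ is a local fibration and an isofibration. The functors $\{W,-\}$ preserve fibrations, and weak equivalences between fibrant objects. So $PA$ is closed under pointwise $\Phi$-limits and $e$ is $\Phi$-continuous.

The map $PA(s,s')\to A(m,m')$ is the base change, along a fibration, of a weak equivalence between fibrant objects, so it is a weak equivalence. So are the maps $A(m,m')\to A(m,a_0')\leftarrow A(a_0,a_0')$. Hence $e_0$ is locally a trivial fibration.

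For an equivalence $f:b_0\to b_1$, the span $t=(b_0\xleftarrow{t_0}Mf\xrightarrow{t_1}b_1)$ belongs to $PA$, by the usual properties of mapping path objects in $\V$, and $ft_0=t_1$ in $\pi_0A$. For $f=\id_a$, the object $Mf$ is the cotensor $[K,a]$. This gives a $\V$-functor
$$r:A\longrightarrow PA,\qquad ra=(a\leftarrow[K,a]\to a),$$
which is $\Phi$-continuous because limits commute with limits. The composite $er$ is the diagonal. So $e_0$ is a trivial fibration, and $r$ is a DK-equivalence and a split monomorphism.

Let $s\in PA$ and let $u_i:a_i\to b_i$, $i=0,1$, be equivalences. Choose $f:b_0\to b_1$ representing $u_1s_1s_0^{-1}u_0^{-1}$ in $\pi_0A$, and let $t$ be the associated span. Lift $u_0$ along $e_0$ to an equivalence $(u_0,w,v):s\to t$. In $\pi_0A$ we have
$$vs_1=t_1w=ft_0w=fu_0s_0=u_1s_1,$$
and so $v=u_1$ there. Thus $e$ is a naive fibration, hence a fibration by lemma~\ref{fib}. Lemma~\ref{lift} provides choices on $PA$ which are preserved by $r$ and $e$.
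\end{proof}

\begin{theorem}\label{general}
Let $\V$ be an admissible base and $\Phi$ a set of cofibrant weights containing $W_K$. Then $\Cat^\Phi(\V)$ and $\Cat_\Phi(\V)$ are combinatorial model categories, whose weak equivalences and fibrations are created in $\Cat(\V)$ and whose objects are all fibrant. The forgetful functors induce equivalences
$$L\Cat^\Phi(\V)\simeq\bC^\Phi,\qquad L\Cat_\Phi(\V)\simeq\bC_\Phi.$$
\end{theorem}

\begin{proof}
Quillen's lifting argument \cite[theorem 5.1, proposition 5.1]{Tabuada} transfers a cofibrantly generated model structure along an accessible right adjoint with complete and cocomplete source, provided every object is fibrant and has a path object. These conditions hold by lemmas~\ref{lp} and~\ref{fib} and proposition~\ref{path}. Condition (a) of theorem~\ref{recognition} holds by definition, and (b) is lemma~\ref{lift}. The statements for colimits follow by duality.
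\end{proof}

By remark~\ref{harmless}, we obtain a presentation of $\bC_\Phi$ for every set $\Phi$ of cofibrant weights.

\section{Admissible and non-admissible bases}\label{secbases}

In this section we show that admissibility places no restriction on $L\V$, and that it nevertheless cannot be dropped. The first statement is a variant of the theorem of Nikolaus and Sagave \cite{NS}. We follow Arakawa's approach \cite{Arakawa}, with a monoidal envelope inserted.

\begin{proposition}\label{allbases}
Every presentably symmetric monoidal $\infty$-category $\bV$ is symmetric monoidally equivalent to $L\V$, for a base $\V$ whose objects are all cofibrant and whose weak equivalences are stable under filtered colimits.
\end{proposition}

\begin{proof}
Write $\mathcal{P}$ for presheaves of spaces with the Day convolution. By \cite[\S2]{NS}, $\bV$ is an accessible symmetric monoidal localization of the presheaves on a small symmetric monoidal $\infty$-category. By \cite{Arakawa}, every small symmetric monoidal $\infty$-category is the localization of a small ordinary symmetric monoidal category $D$ at a class of morphisms stable under tensor products. So $\bV$ is an accessible symmetric monoidal localization of some $\mathcal{P}(D)$.

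Let $E$ be the category of finite families of objects of $D$. A morphism $(d_i)_{i\in I}\to(d'_j)_{j\in I'}$ consists of a map $\phi:I\to I'$ and morphisms $\bigotimes_{\phi(i)=j}d_i\to d'_j$. Concatenation makes $E$ symmetric monoidal. The symmetric monoidal functor $\otimes:E\to D$ has a fully faithful right adjoint, given by the one-element families. So $\mathcal{P}(D)$, and hence $\bV$, is an accessible symmetric monoidal localization of $\mathcal{P}(E)$.

The Day convolution of simplicial presheaves on $E$ is given by
$$(X\otimes Y)\big((d_i)_{i\in I}\big)=\coprod_{S\subset I}X\big((d_i)_{i\in S}\big)\times Y\big((d_i)_{i\notin S}\big).$$
Indeed, both sides preserve colimits and simplicial tensors in each variable, and they agree naturally on representables. By this formula, the injective model structure is symmetric monoidal. It presents $\mathcal{P}(E)$ with its Day convolution, since the Yoneda embedding is symmetric monoidal \cite[4.8.1.12]{HA}.

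For a simplicial, left proper, combinatorial symmetric monoidal model category whose generating cofibrations have cofibrant domains, every accessible symmetric monoidal localization is presented by a symmetric monoidal left Bousfield localization \cite[\S2]{NS}. This gives $\V$. Its cofibrations are the monomorphisms, and its filtered colimits are homotopy colimits.
\end{proof}

\begin{proposition}\label{counter}
There is a proper base $\V$ satisfying the monoid axiom, in which every object is fibrant and tensoring with a cofibrant object preserves weak equivalences, with the following property. Some small $\V$-category has homotopy binary products, but is not connected by DK-equivalences to any $\V$-category with binary products.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the lattice with the thirteen elements $\bot,\top,x$ and $s_i,u_i,v_i,y_i,y_i'$ for $i=1,2$, whose order is generated by
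$$\bot<s_i<u_i<y_i,\,y_i',\,v_i<\top,\qquad s_1,s_2<x<v_1,v_2.$$
Let $c:\Lambda\to\Lambda$ send $u_i$ to $s_i$ and $v_i$ to $x$, and fix the other elements. It is monotone and idempotent, and $c\leq\id$. So its fixed points are closed under joins. We claim that
\begin{equation}\label{proper}
c(w\vee a)=c(w)\vee a\qquad\text{whenever }c(a)=a.
\end{equation}
By symmetry, only $w=u_1$ and $w=v_1$ need checking. For $w=u_1$, both sides equal $s_1$ if $a\in\{\bot,s_1\}$, equal $x$ if $a\in\{s_2,x\}$, equal $a$ if $a\in\{y_1,y_1'\}$, and equal $\top$ otherwise. For $w=v_1$, both sides equal $x$ if $a\leq x$, and $\top$ otherwise.

Let $\V$ be the lattice $\Lambda\times\{0<1\}$, with
$$(w,\epsilon)\otimes(w',\epsilon')=(\epsilon'w\vee\epsilon w',\epsilon\epsilon'),$$
where $1w=w$ and $0w=\bot$. This is a closed symmetric monoidal structure with unit $(\bot,1)$. Put $c(w,\epsilon)=(cw,\epsilon)$. Declare every arrow $m\leq n$ a fibration. Declare it a weak equivalence if $cm=cn$, and a cofibration if $n=m\vee cn$.

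The trivial cofibrations are the identities, and $m\leq m\vee cn\leq n$ is a cofibration followed by a weak equivalence. Given a square from a cofibration $m\leq n$ to a weak equivalence $m'\leq n'$, we have $cn\leq cn'=cm'$, and so $n\leq m'$. Hence $\V$ is a combinatorial model category. Its cofibrations are the pushouts of the arrows $(\bot,0)\leq a$ with $a$ fixed by $c$. The fixed points contain the unit and are closed under $\otimes$, so $\V$ is a base. The monoid axiom and right properness are immediate. Equation \eqref{proper} gives left properness, and also $c(a\otimes m)=a\otimes cm$ for $a$ cofibrant.

Let $A\subset\V$ be the full $\V$-subcategory of cofibrant objects. For cofibrant $t,z,m,n$, we have $t\otimes z\leq m\wedge n$ if and only if $t\otimes z\leq c(m\wedge n)$. So $[z,c(m\wedge n)]\leq[z,m]\wedge[z,n]$ is a weak equivalence, and $c(m\wedge n)$ is a homotopy product in $A$.

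Suppose that $A'$ has binary products and is connected to $A$ by DK-equivalences. Then $\pi_0A'$ is equivalent to the poset of cofibrant objects, and it coincides with the underlying category of $A'$. Let $z\in A'$ correspond to the unit. For a fixed point $a\in\Lambda$, let $\bar a\in A'$ correspond to $(a,0)$. Then $A'(z,\bar a)=(Ra,0)$, where $R$ is monotone and $cRa=a$. This forces $Ry_i=y_i$ and $Ry_i'=y_i'$.

The product of $\bar y_i$ and $\bar y_i'$ is also a product in $\pi_0A'$, so it is isomorphic to $\bar s_i$. Hence $Rs_i=y_i\wedge y_i'=u_i$. It follows that $Rx\geq u_1\vee u_2=\top$, which contradicts $cRx=x$.
\end{proof}

\section{Exact $\alpha$-cocomplete DG categories}\label{secdg}

In this section $\V=\Ch(k)$, and we treat the two model categories of \cite{Tabuada}. Their sums are required to be strictly associative, so they are not instances of theorem~\ref{general}.

The monad $\mathsf{T}_\alpha$ sends a dg category to the dg category of its families of objects indexed by ordinals smaller than $\alpha$. By \cite[proposition 4.2]{Tabuada} and its proof, the structure functor of an algebra equips each family with a sum cocone, and its effect on morphisms is determined by these cocones. Thus a $\mathsf{T}_\alpha$-algebra is a small dg category with a chosen sum cocone for each such family, subject to the two algebra axioms:
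\begin{itemize}
\item[-] the cocone of a one-element family is the identity;
\item[-] the cocone of a concatenation of families is the composite of their cocones with the cocone of the family of their sums.
\end{itemize}
An object of $\dgex$ is a $\mathsf{T}_\alpha$-algebra with chosen shifts $X[1]$ and $X[-1]$ of each object and a chosen cone of each closed morphism of degree zero. These choices obey no further axiom, and morphisms preserve all choices \cite[remark 7.2]{Tabuada}. By \cite[theorems 6.1 and 7.1]{Tabuada}, $\Talg$ and $\dgex$ are model categories, whose forgetful functors to dg categories are right adjoints which create weak equivalences and fibrations.

Let $\Phi_\oplus$ be the set of weights for $\alpha$-small sums. Let $\Phi_{ex}$ be obtained by adding the weights for the two shifts and for cones. They are cofibrant, being semi-free modules over the free dg categories on a set of objects or on one closed arrow.

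The objects of $\bC_{\Phi_{ex}}$ are the dg categories $A$ which are pretriangulated, in the sense that the essential image of $\mathsf{H}^0(A)$ in the derived category is a triangulated subcategory, and for which $\mathsf{H}^0(A)$ has $\alpha$-small sums. Indeed, in the presence of shifts a sum in $\mathsf{H}^0(A)$ is a homotopy sum. Every dg functor between them is exact on $\mathsf{H}^0$, so the morphisms of $\bC_{\Phi_{ex}}$ are those which preserve $\alpha$-small sums in $\mathsf{H}^0$.

\begin{theorem}\label{dg}
For every regular cardinal $\alpha$ and every commutative ring $k$, the forgetful functors induce equivalences of $\infty$-categories
$$L(\Talg)\simeq\bC_{\Phi_\oplus},\qquad L(\dgex)\simeq\bC_{\Phi_{ex}}.$$
\end{theorem}

\begin{proof}
We apply the dual of theorem~\ref{recognition}. Only (b) needs a proof. Let $B$ be a $\mathsf{T}_\alpha$-algebra, $C$ a small dg category with $\alpha$-small sums, and $p:C\to UB$ an isofibration which preserves them.

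For each family $c=(c_i)_{i<\beta}$ in $C$, with $\beta<\alpha$, choose a sum cocone $(c_i\to sc)$ over the chosen cocone of $(pc_i)$. This is possible as in lemma~\ref{lift}. For $\beta=1$, choose the identity. Let $B'$ be the dg category whose objects are these families, with
$$B'(c,d)=C(sc,sd).$$
As the sum of a family $(c^x)_{x<\gamma}$ of objects of $B'$, choose its concatenation $c$, which has length smaller than $\alpha$ by regularity. As coprojections, choose the unique morphisms $sc^x\to sc$ compatible with the cocones in $C$. By this uniqueness the two axioms hold, so $B'$ is a $\mathsf{T}_\alpha$-algebra.

By the same uniqueness and the second axiom in $B$, the dg functor $f=ps:B'\to B$ preserves the chosen cocones. The inclusion $e:C\to B'$ of the one-element families is an equivalence of dg categories, and $fe=p$. This is (b) for $\Talg$.

Suppose now that $B\in\dgex$ and that $C$ also has shifts and cones. Then $B'$ has them too. Since $s:B'\to C$ is fully faithful and surjective on objects, $f$ is an isofibration. So shifts and cones in $B'$ can be chosen over those of $B$, which gives (b) for $\dgex$.
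\end{proof}

\begin{remark}
By \cite{Toen}, the morphisms in the homotopy category of dg categories are the isomorphism classes of quasi-functors. Let $A,B\in\dgex$, with $A$ cofibrant. On $\pi_0$ of the mapping spaces, the theorem says that every quasi-functor $A\to B$ preserving $\alpha$-small sums comes from a dg functor which preserves all the choices strictly. This dg functor is unique up to homotopy in $\dgex$.
\end{remark}

\section{Enhancement of well-generated triangulated categories}

In this section we express our results in terms of presentable $\infty$-categories. Let $\alpha$ be uncountable.

\begin{definition}
A presentably symmetric monoidal $\infty$-category $\bV$ is \emph{$\alpha$-adapted} if it is $\alpha$-compactly generated and its subcategory $\bV^\alpha$ of $\alpha$-compact objects contains the unit and is closed under $\otimes$.

In this case, let $\bPr_\alpha(\bV)$ be the $\infty$-category of presentable $\bV$-modules $M$ which are $\alpha$-compactly generated and satisfy $\bV^\alpha\otimes M^\alpha\subset M^\alpha$. Its morphisms are the $\bV$-linear functors which preserve colimits and $\alpha$-compact objects.
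\end{definition}

Every $\bV$ is $\alpha$-adapted for arbitrarily large $\alpha$. The derived $\infty$-category $\bD(k)$ and the $\infty$-category of spectra are $\alpha$-adapted for every $\alpha$, and for them the condition $\bV^\alpha\otimes M^\alpha\subset M^\alpha$ is automatic.

Fix a set $G$ of objects of $\bV^\alpha$ whose finite tensor products generate $\bV$ under colimits. One may take representatives of all the objects of $\bV^\alpha$. In the two stable examples, the desuspension of the unit suffices.

A colimit in the $\infty$-category underlying a $\bV$-enriched $\infty$-category $A$ is \emph{conical} if each $A(-,z)$ sends it to a limit in $\bV$. Let $\bC_\alpha(\bV)$ be the $\infty$-category of small $\bV$-enriched $\infty$-categories with conical $\alpha$-small coproducts, conical pushouts and tensors by the objects of $G$, and of the enriched functors which preserve these.

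We use the following results of Hinich \cite[\S6]{Hinich} and Heine \cite{Heine}. A presentable $\bV$-module is functorially a $\bV$-enriched $\infty$-category. Every small $\bV$-enriched $\infty$-category $A$ has a fully faithful embedding $y:A\to\mathcal{P}_\bV(A)$ into a presentable $\bV$-module, such that:
\begin{itemize}
\item[-] the functors $\mathrm{ev}_a=\mathcal{P}_\bV(A)(ya,-)$, with values in $\bV$, preserve colimits and are jointly conservative;
\item[-] for a presentable $\bV$-module $M$, restriction along $y$ identifies the space of colimit-preserving $\bV$-linear functors $\mathcal{P}_\bV(A)\to M$ with the space of enriched functors $A\to M$.
\end{itemize}
The next statement is the enriched form of \cite[5.5.7.10]{HTT}; compare \cite{Porta,LRG} for dg categories.

\begin{proposition}\label{ind}
If $\bV$ is $\alpha$-adapted, then $M\mapsto M^\alpha$ is an equivalence $\bPr_\alpha(\bV)\to\bC_\alpha(\bV)$.
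\end{proposition}

\begin{proof}
Let $A\in\bC_\alpha(\bV)$. Let $S$ be the set of comparison maps
$$\textstyle\coprod_i ya_i\to y(\coprod_i a_i),\qquad yb\amalg_{ya}yc\to y(b\amalg_ac),\qquad g\otimes ya\to y(g\otimes a),$$
where the coproducts are $\alpha$-small and $g\in G$. Let $I(A)\subset\mathcal{P}_\bV(A)$ consist of the objects $X$ such that the $\bV$-valued functor $\mathcal{P}_\bV(A)(-,X)$ inverts $S$. This is the localization at the maps $v\otimes s$, with $v\in\bV^\alpha$ and $s\in S$, and it is compatible with the action of $\bV$. So $I(A)$ is a presentable $\bV$-module, and the colimit-preserving $\bV$-linear functors $I(A)\to M$ correspond to the enriched functors $A\to M$ which preserve the three kinds of colimits.

The objects $ya$ lie in $I(A)$. The embedding $y:A\to I(A)$ preserves tensors by $G$, pushouts and $\alpha$-small coproducts, hence all $\alpha$-small colimits. In $\bV$, the $\alpha$-filtered colimits commute with $\alpha$-small limits and with the functors $[g,-]$. So $I(A)$ is closed in $\mathcal{P}_\bV(A)$ under $\alpha$-filtered colimits. As the unit is $\alpha$-compact, each $ya$ is $\alpha$-compact in $I(A)$. Moreover,
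$$\Map\big(y(g_1\otimes\dots\otimes g_n\otimes a),X\big)\simeq\Map(g_1\otimes\dots\otimes g_n,\mathrm{ev}_aX)$$
for $X\in I(A)$, so the functors $\Map(ya,-)$ are jointly conservative on $I(A)$.

Consequently $\mathrm{Ind}_\alpha(A)\to I(A)$ is fully faithful, preserves colimits and has a conservative right adjoint. It is therefore an equivalence of underlying $\infty$-categories. Since $A$ has countable colimits, it is idempotent complete, and so $I(A)^\alpha\simeq A$.

The objects $v$ with $v\otimes A\subset A$ include the tensor products of objects of $G$, and are closed under retracts and $\alpha$-small colimits. So they include $\bV^\alpha$, and $I(A)\in\bPr_\alpha(\bV)$. We have shown that $(-)^\alpha$ has a left adjoint $I$ with invertible unit. As $(-)^\alpha$ is conservative, it is an equivalence.
\end{proof}

For a base $\V$ with $L\V=\bV$, let $\Phi_\alpha$ be the set of weights for $\alpha$-small coproducts, mapping cylinders, double mapping cylinders, and tensors by cofibrant representatives of the objects of $G$. These are cofibrant weights, on the free $\V$-categories on a set, an arrow, a span and a point.

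\begin{theorem}\label{main}
Let $\alpha$ be an uncountable regular cardinal.
\begin{enumerate}
\item For every commutative ring $k$, there is an equivalence of $\infty$-categories
$$L(\dgex)\simeq\bPr_\alpha(\bD(k)).$$
The homotopy category of the image of an object $A$ is $\mathcal{D}_\alpha(A)$.
\item If $\V$ is the category of symmetric spectra, then $\Cat_{\Phi_\alpha}(\V)$ presents the $\infty$-category of $\alpha$-compactly generated stable $\infty$-categories and functors preserving colimits and $\alpha$-compact objects.
\item Every $\alpha$-adapted $\bV$ has an admissible model $\V$ such that $\Cat_{\Phi_\alpha}(\V)$ presents $\bPr_\alpha(\bV)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\V$ be $\Ch(k)$, symmetric spectra, or the base of proposition~\ref{allbases}, and put $\bV=L\V$. Haugseng's rectification theorem \cite[theorem 1.1 and \S5]{Haugseng} applies to these bases. It identifies $\bC$ with the $\infty$-category of small $\bV$-enriched $\infty$-categories, preserving the objects of morphisms.

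Let $A$ be locally fibrant. For a coproduct, a double mapping cylinder and a tensor by $g$, the object $\{W,A(D,z)\}$ computes respectively the product, the pullback and the internal Hom out of $g$ in $\bV$. Every span in the underlying $\infty$-category of $A$ is represented by a span of morphisms of $A$. So the homotopy colimits with these weights are exactly the conical coproducts, the conical pushouts and the tensors by $G$. Together with remark~\ref{harmless} and proposition~\ref{ind}, this gives
$$\bC_{\Phi_\alpha}\simeq\bC_\alpha(\bV)\simeq\bPr_\alpha(\bV).$$
Now (3) follows from theorem~\ref{general}. So does (2), since the presentable modules over spectra are the presentable stable $\infty$-categories \cite[4.8.2.18]{HA}.

For (1), take $G=\{k[-1]\}$. A homotopy pushout is the cone of a morphism into a binary sum. A cone, and in particular a suspension, is a homotopy pushout with one zero corner. Hence $\bC_{\Phi_\alpha}=\bC_{\Phi_{ex}}$, and theorem~\ref{dg} gives the equivalence, which sends $A$ to $I(A)$.

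The module $\mathcal{P}_{\bD(k)}(A)$ is the derived $\infty$-category of $A$, because the latter is a presentable $\bD(k)$-module containing $A$ as a full enriched subcategory of compact generators. In it, the comparison maps for shifts and pushouts are already invertible. So the homotopy category of $I(A)$ is the quotient of the derived category by the localizing subcategory generated by the cones of the maps $\bigoplus_i ya_i\to y(\bigoplus_ia_i)$. This is the definition of $\mathcal{D}_\alpha(A)$ in \cite[\S8]{Tabuada}.
\end{proof}

\begin{remark}
Theorem~\ref{dg} holds for $\alpha=\aleph_0$, but theorem~\ref{main}(1) does not. Over a field, consider the inclusion of the perfect complexes of even Euler characteristic into all perfect complexes. By theorem~\ref{dg} it is represented by a morphism of $\mathsf{dgcat}_{ex,\aleph_0}$. This morphism is not a weak equivalence, although it induces an equivalence of derived categories. For the same reason, the second assertion of \cite[theorem 8.1]{Tabuada} requires $\alpha$ to be uncountable.
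\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, 1994.

\bibitem{Arakawa} K.~Arakawa, \emph{Monoidal relative categories model monoidal $\infty$-categories}, arXiv preprint, 2025.

\bibitem{BHKKRS} M.~Bayeh, K.~Hess, V.~Karpova, M.~Kedziorek, E.~Riehl and B.~Shipley, \emph{Left-induced model structures and diagram categories}, Contemp. Math. 641 (2015).

\bibitem{BM} C.~Berger and I.~Moerdijk, \emph{On the homotopy theory of enriched categories}, Q. J. Math. 64 (2013).

\bibitem{Bourke} J.~Bourke, \emph{Equipping weak equivalences with algebraic structure}, Math. Z. 294 (2020).

\bibitem{Cisinski} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Stud. Adv. Math. 180, 2019.

\bibitem{Cohn} L.~Cohn, \emph{Differential graded categories are $k$-linear stable $\infty$-categories}, arXiv:1308.2587.

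\bibitem{Haugseng} R.~Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015).

\bibitem{Heine} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).

\bibitem{Hinich} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem{HSS} M.~Hovey, B.~Shipley and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc. 13 (2000).

\bibitem{KS} K.~Kapulkin and K.~Szumi{\l}o, \emph{Internal languages of finitely complete $(\infty,1)$-categories}, Selecta Math. 25 (2019).

\bibitem{KL} G.~M.~Kelly and S.~Lack, \emph{On the monadicity of categories with chosen colimits}, Theory Appl. Categ. 7 (2000).

\bibitem{Lack} S.~Lack, \emph{Homotopy-theoretic aspects of $2$-monads}, J. Homotopy Relat. Struct. 2 (2007).

\bibitem{LRG} W.~Lowen and J.~Ramos Gonz\'alez, \emph{On the tensor product of well generated dg categories}, J. Pure Appl. Algebra 226 (2022).

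\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Muro} F.~Muro, \emph{Dwyer--Kan homotopy theory of enriched categories}, J. Topol. 8 (2015).

\bibitem{Neeman} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, 2001.

\bibitem{Nikolaus} T.~Nikolaus, \emph{Algebraic models for higher categories}, Indag. Math. 21 (2011).

\bibitem{NS} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Pavlov} D.~Pavlov, \emph{Combinatorial model categories are equivalent to presentable quasicategories}, arXiv:2110.04679.

\bibitem{Porta} M.~Porta, \emph{The Popescu--Gabriel theorem for triangulated categories}, Adv. Math. 225 (2010).

\bibitem{Power} A.~J.~Power, \emph{A general coherence result}, J. Pure Appl. Algebra 57 (1989).

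\bibitem{Szumilo} K.~Szumi{\l}o, \emph{Homotopy theory of cocomplete quasicategories}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Tabuada} G.~Tabuada, \emph{Homotopy theory of well-generated algebraic triangulated categories}, J. K-Theory 3 (2009). Numbering as in arXiv:math/0703172.

\bibitem{Toen} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
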